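# Pathwise strong unique continuation for stochastic parabolic equations with gradient noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study second-order stochastic parabolic equations whose noise may contain the gradient of the solution. The principal coefficients are random, Lipschitz in space and 1/3-Hölder in time. The lower-order coefficients, including the one in the noise, are only measurable and may be unbounded. We prove that, outside a single null set, the following alternative holds at every positive time: either the solution vanishes identically in space, or it satisfies a doubling inequality at every point and its zero set has Lebesgue measure zero.

## 1. Introduction

Let $G\subset\mathbb R^n$ be a connected open set and let $T>0$.

### 1.1. Known results

Zhang [Z] considered local solutions of
$$du=[\operatorname{div}(a\nabla u)+b_1\cdot\nabla u+b_0u]\,dt+cu\,dW. \tag{1.1}$$
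There $a\in W^{1,\infty}(0,T;W^{2,\infty}_{\rm loc})$ is deterministic, $b_0,b_1$ are locally bounded, and $c$ is locally Lipschitz in $x$. He proved that if $u=0$ almost surely on $(0,T)\times G_0$, with $G_0$ open and nonempty, then $u=0$ almost surely on $(0,T)\times G$.

To my knowledge, the strongest later local results are due to Liao and Lü.

* In [LL1], $a\in C^{1,2}$ is deterministic and $c$ is Lipschitz in $x$. If $\mathbb E\int_0^T\int_{B_r(x_0)}u^2=O(r^k)$ for all $k$, then $u\equiv0$.
* In [LL2], $a=I$ and the lower-order coefficients are $C^n$ in $x$. If $\mathbb E\int_{B_r(x_0)}u(t_0)^2=O(r^k)$ for all $k$, at one deterministic point $(t_0,x_0)$, then $u(t_0)\equiv0$ almost surely.

Quantitative mean-square results at a fixed time are also proved in [LY, LYZZ]. For boundary value problems, Liu [Li] removed the gradient of the noise term from the global Carleman estimate of [TZ]. All these results concern expectations or vanishing with probability one, and the noise does not contain $\nabla u$.

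For deterministic equations, Koch and Tataru [KT] proved strong unique continuation on a time slice when the principal coefficients are Lipschitz in $x$ and $C^{1/3}$ in $t$.

### 1.2. The result

Let $W=(W^k)_{k\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Consider
$$du=[\operatorname{div}(a\nabla u+F)+f]\,dt+\sum_k(\sigma_k\cdot\nabla u+g_k)\,dW^k\quad\text{in }(0,T)\times G. \tag{1.2}$$
The data are predictable random fields and $a$ is symmetric. We regard $\sigma$ as the matrix with columns $\sigma_k$, and $|\sigma|,|g|$ denote Hilbert–Schmidt norms. Put
$$A=a-\tfrac12\sigma\sigma^{\mathsf T}.$$

Fix $p>2n$ and a predictable field $V\ge0$. Assume that for every closed ball $O\subset G$ there is an almost surely finite random constant $L\ge1$ such that, on $[0,T]\times O$:

**(H1)** $L^{-1}I\le A\le LI$ and $|A(t,x)-A(s,y)|\le L(|x-y|+|t-s|^{1/3})$.

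**(H2)** $|\sigma|\le L$ and $|\sigma(t,x)-\sigma(t,y)|\le L|x-y|$.

**(H3)** $\|V(t)\|_{L^p(O)}\le L$ for a.e. $t$, and almost everywhere
$$|F|+|g|\le V|u|,\qquad |f|\le V|\nabla u|+V^2|u|.$$

A *solution* is an adapted process with paths in $C([0,T];L^2_{\rm loc}(G))\cap L^2(0,T;H^1_{\rm loc}(G))$ that satisfies (1.2) in the sense of distributions. No boundary condition or moment bound is imposed.

**Theorem 1.** *Let $u$ be a solution of (1.2) and assume (H1)–(H3). There is an event of probability one on which, for every $t\in(0,T]$, either $u(t,\cdot)=0$ a.e. in $G$, or both of the following hold.*

1. *For every $x_0\in G$ there are $C,r_0>0$, depending on $(\omega,t,x_0)$, such that*
$$0<\int_{B_{2r}(x_0)}u(t,x)^2dx\le C\int_{B_r(x_0)}u(t,x)^2dx\qquad(0<r\le r_0). \tag{1.3}$$
*In particular, $u(t,\cdot)$ does not vanish to infinite order at any point.*
2. *The set $\{x\in G:u(t,x)=0\}$ has Lebesgue measure zero.*

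### 1.3. What is new

* **The conclusion is pathwise and holds at all times simultaneously.** Vanishing may occur on an arbitrary event, at a random time and a random point. None of these need be adapted.
* **Gradient noise is allowed** under the stochastic parabolicity condition $2a>\sigma\sigma^{\mathsf T}$, with no further smallness.
* **The coefficients are rough.** The matrix $A$ is random and has the regularity assumed in the deterministic theorem of [KT]. In (1.1), $c$ need only belong to $L^\infty_tL^p_{x,\rm loc}$.
* **Uniqueness holds from sets of positive measure** in a single time slice.

Theorem 1 contains the uniqueness theorems of [Z, LL1, LL2] quoted above. For example, the hypothesis of [LL1] gives, for a.e. $(\omega,t)$,
$$\sum_j2^{jk}\int_{B_{2^{-j}}(x_0)}u(t)^2<\infty\quad\text{for all }k.$$
This is incompatible with (1.3), so $u\equiv 0$ by continuity in time.

Since (H3) consists of inequalities, the theorem also applies to the difference of two solutions of a semilinear equation with Lipschitz nonlinearities $F(u)$, $f(u,\nabla u)$, $g(u)$. Almost surely, at each positive time, two such solutions agree either almost everywhere or almost nowhere.

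Strict positivity of $A$ cannot be dropped: $u_0(x+W_t)$ solves $du=\frac12u_{xx}dt+u_x\,dW$ and may have compact support. For $n\ge3$, Lipschitz continuity of $A$ in $x$ cannot be replaced by Hölder continuity, even for stationary deterministic solutions [M]. I do not claim that the exponents $1/3$ and $2n$ are optimal. Nor does the theorem recover the explicit mean-square estimates of the papers above.

### 1.4. Method and tools

For linear equations with noise coefficients smooth in $x$, one can remove the noise by a stochastic flow and an exponential factor. Under (H1)–(H3) these transformations are not regular enough to reduce the problem to [KT].

Instead we show that almost every path is close, in every small cylinder, to a translated solution of a constant-coefficient equation. The error is small relative to the local size of the path. We then glue these approximations and apply a deterministic Carleman estimate to the glued function.

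The convexified Gaussian weight and the Hermite coordinates come from [EF, KT]. Shifting the pole of the weight to obtain doubling is an idea of Escauriaza, Fernández and Vessella [EFV]. Removing spatially constant gradient noise by a translation is classical; see [K].

Besides standard stochastic calculus, we use the following two results. Repeated indices $k$ are summed.

**Itô–Wentzell formula** [K, Theorem 1.1]. Suppose $du=\mathsf f\,dt+\mathsf g_kdW^k$ in distributions, up to a stopping time. Let $dX=\bar\sigma_kdW^k$, with $\bar\sigma$ bounded, predictable and independent of $x$. Then $u(t,x-X_t)$ has differential
$$\big[\mathsf f+\tfrac12\bar\sigma\bar\sigma^{\mathsf T}:\nabla^2u-\bar\sigma_k\cdot\nabla\mathsf g_k\big]dt+\big[\mathsf g_k-\bar\sigma_k\cdot\nabla u\big]dW^k,$$
evaluated at $x-X_t$. The local version follows by first multiplying $u$ by a cutoff.

**Variational theory** [KR]. Let $\mathsf f,\mathsf g$ be predictable, with paths in $L^2_tH^{-1}(\mathbb R^n)$ and $L^2_tL^2(\mathbb R^n)$ respectively. Let $\bar A$ be a bounded, uniformly positive, $\mathcal F_0$-measurable matrix. Then
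$$d\psi=[\operatorname{div}(\bar A\nabla\psi)+\mathsf f]dt+\mathsf g_kdW^k,\qquad\psi(0)=0,$$
has a solution with paths in $C_tL^2\cap L^2_tH^1$. Moreover, any process in this class with $d\psi=\mathsf f\,dt+\mathsf g_kdW^k$ satisfies
$$d\|\psi\|^2=(2\langle\mathsf f,\psi\rangle+\|\mathsf g\|^2)dt+2\langle\mathsf g_k,\psi\rangle dW^k.$$

Throughout, $\|\cdot\|$ is the spatial $L^2$ norm. Auxiliary symbols introduced in a proof are local to that proof.

## 2. Almost caloric functions

For a space-time set $D$ with time slices $D_t$, put
$$\|\psi\|_{\mathsf E(D)}^2=\sup_t\int_{D_t}\psi^2dx+\iint_D|\nabla\psi|^2dx\,dt.$$
Let $Q_r(t_1,x_1)=(t_1-r^2,t_1]\times B_r(x_1)$. For a field $M$, write $M_{s,t}(x)=M(t,x)-M(s,x)$.

**Definition.** Let $B$ be an open ball, and let $A$ be a deterministic matrix field satisfying (H1) on $[0,T]\times\overline{2B}$. A function $u\in C([0,T];L^2(2B))\cap L^2(0,T;H^1(2B))$ is *almost caloric on $B$* if there are $N\ge1$, $r_*>0$ and a continuous map $M:[0,T]\times\mathbb R^n\to\mathbb R^n$ with the following properties.

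**(A1)** For all $s,t,x,y$,
$$|M_{s,t}(x)|\le N|t-s|^{0.49},\qquad |M_{s,t}(x)-M_{s,t}(y)|\le N|t-s|^{0.49}|x-y|^{0.99}.$$

**(A2)** Let $r\le r_*$, $t_1\in[N^2r^2,T]$ and $x_1\in B$. There are a point $\bar x$ and a symmetric matrix $\bar A$ with
$$|\bar x-x_1|+|\bar A-A(t_1,x_1)|\le Nr^{2/3},$$
and a solution $h$ of $\partial_th=\operatorname{div}(\bar A\nabla h)$ in $Q_r(t_1,x_1)$, such that $v(t,x)=u(t,x+M_{t,t_1}(\bar x))$ satisfies
$$\|v-h\|^2_{\mathsf E(Q_r(t_1,x_1))}\le Nr\Big(r^{-2}\iint_{Q_{Nr}(t_1,x_1)}v^2+e^{-1/(Nr^2)}\Big).$$

Here $r_*$ is understood to be so small that $v$ is defined on $Q_{Nr}(t_1,x_1)$.

**Proposition 2.** *Under the hypotheses of Theorem 1, if $\overline{2B}\subset G$, then almost every path of $u$ is almost caloric on $B$, with matrix field $A(\omega)$.*

**Proposition 3.** *Let $u$ be almost caloric on $B$. There is $\rho_B>0$ with the following property. Suppose $t_0\in(0,T]$, $x_0\in\frac12B$, and $u(t_0)\not\equiv0$ in $B_{\rho_B}(x_0)$. Then (1.3) holds at $(t_0,x_0)$, and $x_0$ is not a Lebesgue density point of $\{u(t_0)=0\}$.*

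**Proof of Theorem 1.** Cover $G$ by countably many balls $\frac12B$ with $\overline{2B}\subset G$. Fix a path that is almost caloric on each $B$, and fix $t\in(0,T]$.

The essential support of $u(t)$ is closed in $G$. It is also open, by Proposition 3 and the strict inequality in (1.3). Hence it is empty or equal to $G$. In the second case Proposition 3 applies at every point. This gives assertion 1, and Lebesgue's density theorem gives assertion 2. ∎

## 3. Proof of Proposition 2

Let $O=\overline{2B}$. We may assume $2n<p\le3n$.

**Step 1: localization and (A1).** Let $L_t$ be the least constant for which (H1), (H2) and the bound on $V$ hold on $[0,t]\times O$, the last two for almost every time. This process is adapted and nondecreasing. For an integer $L$, define the stopping time
$$\theta=T\wedge\inf\{t:L_t>L\}.$$
It suffices to prove the proposition on $\{L_T\le L\}$ for each $L$.

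For $x\in O$, put $M(t,x)=\int_0^{t\wedge\theta}\sigma(s,x)\,dW_s$. The Burkholder–Davis–Gundy inequality gives, for every $k\geq2$,
$$\mathbb E|M_{s,t}(x)|^k\le C_k|t-s|^{k/2},\qquad \mathbb E|M_{s,t}(x)-M_{s,t}(y)|^k\le C_k|t-s|^{k/2}|x-y|^k.$$
For large $k$, Kolmogorov's criterion in $x$ yields $\mathbb E\|M_{s,t}\|_{C^{0.99}(O)}^k\le C_k|t-s|^{k/2}$. The same criterion in $t$ then gives a version satisfying (A1) on $O$, with a random $N$. Extend $M$ to $\mathbb R^n$ by composing with the nearest-point projection onto $O$.

**Step 2: freezing and rescaling.** Let $\delta=2^{-j}$ be small. Fix grid points
$$\bar t\in\delta^2\mathbb Z\cap[0,T),\qquad \bar x\in\delta^2\mathbb Z^n\cap\tfrac32B.$$
Put $X_t=M_{\bar t,t}(\bar x)$, $\bar\sigma(t)=\sigma(t,\bar x)$ and $\bar A=A(\bar t,\bar x)$. On $\{\theta\le\bar t\}$ set $\bar A=I$ instead. With $t=\bar t+\delta^2s$ and $|y|<3$, define
$$\phi(s,y)=\delta^{n/2}u(t,\bar x+\delta y-X_t),\qquad m(s)=\|\phi(s)\|^2_{L^2(B_3)},\qquad \mathcal N(s)=e^{-1/\delta^2}+\int_0^sm .$$
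Let $s_*$ be the first $s\ge0$ at which $s=3$, or $t\ge\theta$, or $|X_t|\ge\delta^{2/3}$, or $\mathcal N(s)\ge1/\delta$. In Steps 2–4 we work on $[0,s_*]$, and all constants are deterministic.

By the Itô–Wentzell formula, translation by $-X_t$ changes the noise term in (1.2) to $(\sigma-\bar\sigma)^{\mathsf T}\nabla u+g$. It changes the flux $a\nabla u+F$ to
$$\Big(A+\tfrac12(\sigma-\bar\sigma)\sigma^{\mathsf T}-\tfrac12\bar\sigma(\sigma-\bar\sigma)^{\mathsf T}\Big)\nabla u+F-\bar\sigma g.$$
At the points under consideration, $|\sigma-\bar\sigma|+|A-\bar A|\le C\delta^{2/3}$. Put
$$\varepsilon=\delta^{1-n/p}\ge\delta^{2/3},\qquad \tilde V(s,y)=\delta^{n/p}V(t,\bar x+\delta y-X_t).$$
Then $\|\tilde V(s)\|_{L^p(B_3)}\le L$. With rescaled Brownian motions $\tilde W$,
$$d\phi=[\operatorname{div}(\bar A\nabla\phi+\tilde F)+\tilde f]\,ds+\tilde g\cdot d\tilde W,$$
where
$$|\tilde F|+|\tilde g|\le C\varepsilon H,\qquad|\tilde f|\le C\varepsilon\tilde VH,\qquad H=|\nabla\phi|+\tilde V|\phi|. \tag{3.1}$$

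**Step 3: two energy inequalities.** Fix a smooth cutoff $0\le\zeta(s,y)\le1$, supported in $|y|<3$, with $\zeta(0,\cdot)=0$ and $\zeta=1$ on $[1,3]\times B_2$. Put $D=\|\zeta\nabla\phi\|^2$. The Hölder and Sobolev inequalities give
$$\|\tilde V\chi\|_{L^2(B_3)}\le C\|\chi\|_{H^1}\quad(\chi\in H^1(\mathbb R^n)),\qquad\text{hence}\qquad\|\zeta H\|^2\le C(D+m). \tag{3.2}$$
We can therefore solve, on $\mathbb R^n$,
$$d\psi=[\operatorname{div}(\bar A\nabla\psi+\zeta\tilde F)+\zeta\tilde f]\,ds+\zeta\tilde g\cdot d\tilde W,\qquad\psi(0)=0.$$
Almost surely, $\phi-\psi$ solves $\partial_sh=\operatorname{div}(\bar A\nabla h)$ in $(1,s_*]\times B_2$.

Apply Itô's formula for the squared norm. Use (3.1), (3.2), Young's inequality, and $|\nabla(\zeta^2\phi)|\le\zeta(\zeta|\nabla\phi|+C|\phi|)$. For small $\delta$ we obtain
$$d\|\zeta\phi\|^2\le(-cD+Cm)\,ds+d\mathcal M_1,$$
$$d\|\psi\|^2\le\big(-L^{-1}\|\nabla\psi\|^2+\|\psi\|^2+C\varepsilon^2(D+m)\big)ds+d\mathcal M_2.$$
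The local martingales satisfy
$$d\langle\mathcal M_1\rangle\le C\varepsilon^2\|\zeta\phi\|^2(D+m)\,ds,\qquad d\langle\mathcal M_2\rangle\le C\varepsilon^2\|\psi\|^2(D+m)\,ds.$$

Write $\varepsilon^2=\delta^{1+2\nu}$, where $\nu=\frac12-\frac np>0$, and set
$$Y=\|\zeta\phi\|^2+\delta^{-1-\nu}\Big(\|\psi\|^2+L^{-1}\int_0^s\|\nabla\psi\|^2\Big).$$
Then $Y(0)=0$. Since $\delta^{-1-\nu}\varepsilon^2=\delta^\nu$, for small $\delta$ we have
$$dY\le(-cD+Cm+Y)\,ds+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\delta^\nu Y(D+m)\,ds. \tag{3.3}$$

**Step 4: normalization.** Let $R=Y/\mathcal N$ and fix an integer $k\ge2$. By (3.3), the drift of $R^k$ is at most
$$kR^{k-1}\Big(R+\frac{-cD+Cm-Rm+Ck\delta^\nu(D+m)}{\mathcal N}\Big).$$
For $\delta$ small in terms of $k$, the coefficient of $D$ is negative. The function $R^{k-1}(C-R)$ is bounded above on $[0,\infty)$. Hence the drift is at most
$$kR^k+C_k(\log\mathcal N)'.$$
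The total increase of $\log\mathcal N$ on $[0,s_*]$ is at most $2\delta^{-2}$. Apply optional stopping, with localization, to $e^{-ks}R^k$ stopped when $R$ reaches $\delta^{-\nu}$. This gives
$$\mathbb P\Big(\sup_{s\le s_*}R(s)\ge\delta^{-\nu}\Big)\le C_k\delta^{k\nu-2}.$$

There are $O(\delta^{-2n-2})$ grid points. Choose $k$ with $k\nu>2n+4$. By the Borel–Cantelli lemma, almost surely, for all sufficiently small dyadic $\delta$ and all grid points,
$$\|\psi(s)\|^2+L^{-1}\int_0^s\|\nabla\psi\|^2\le\delta\,\mathcal N(s)\qquad(0\le s\le s_*). \tag{3.4}$$

**Step 5: arbitrary cylinders.** Fix a path in $\{L_T\le L\}$ for which (A1) and the conclusions of Steps 3 and 4 hold. Constants may now depend on the path. We have
$$|X_t|\le C\delta^{0.98},\qquad \mathcal N\le1+3\sup_t\|u(t)\|_{L^2(O)}^2.$$
So for small $\delta$, the time $s_*$ corresponds to $t=\min(\bar t+3\delta^2,T)$.

Given $(t_1,x_1)$ and a small $r$, choose the dyadic $\delta\in[r,2r)$. Choose $\bar t$ with $2\delta^2\le t_1-\bar t<3\delta^2$, and let $\bar x$ be a grid point nearest to $x_1+M_{\bar t,t_1}(x_1)$. By (A1),
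$$|\bar x-x_1|\le C\delta^{0.98},\qquad|\bar x-X_{t_1}-x_1|\le C\delta^{1.9}\le\delta.$$
By (H1), $|\bar A-A(t_1,x_1)|\le C\delta^{2/3}$.

In the coordinates $x=\bar x-X_{t_1}+\delta y$, the function $v$ in (A2) equals $\delta^{-n/2}\phi$. If $s_1$ corresponds to $t_1$, then
$$Q_r(t_1,x_1)\subset\{1<s\le s_1,\ |y|<2\},\qquad\{0<s\le s_1,\ |y|<3\}\subset Q_{8r}(t_1,x_1).$$
Take $h=\delta^{-n/2}(\phi-\psi)$. The rescaling preserves the energy norm and $\mathcal N$ is nondecreasing. Thus (3.4) gives (A2), after increasing $N$ and decreasing $r_*$. ∎

## 4. Straightening an almost caloric function

The rest of the paper is deterministic and proves Proposition 3.

### 4.1. Normalization and scales

Fix $t_0\in(0,T]$ and $x_0\in\frac12B$. After an affine change of $x$, we may assume $x_0=0$ and $A(t_0,0)=I$. Properties (H1), (A1) and (A2) persist near the origin, with constants uniform in $(t_0,x_0)$. For (A2), apply the original property with radius $\sqrt L\,r$. The conclusions of Proposition 3 are also invariant under this change, up to constants. Write $u_0=u(t_0,\cdot)$.

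We use three parameters: a small $\eta\in(0,\frac16)$, a large $\tau$, and $\alpha\in(0,\eta/\tau)$. Our conventions are as follows.

* The constants $C,c,K$ depend only on $n,L,N,B$.
* The parameter $\eta$ will be chosen in terms of these same quantities. In particular, $B_{3\sqrt\eta}$ lies in the image of $B$.
* "For large $\tau$" refers to a threshold that may depend on $u,t_0,x_0,r_*,\eta$, but **not on $\alpha$**.

Reverse and shift time. That is, replace $u(t,x)$ and $A(t,x)$ by their values at time $t_0+\alpha-t$, and replace $M$ by $M(t_0+\alpha-t,x)-M(t_0,x)$. Extend this $M$ by zero to $t\le\alpha$.

Now $u(\alpha)=u_0$, and (A1) still holds. Property (A2) holds for the cylinders $Q_r^+(t_1,x_1)=[t_1,t_1+r^2)\times B_r(x_1)$ with $t_1\ge\alpha$, and for the equation $\partial_th+\operatorname{div}(\bar A\nabla h)=0$. The formula for $v$ is unchanged.

Define
$$q=\tau t,\qquad\ell=\frac{t}{\sqrt{q+|x|^2}},\qquad\kappa=\Big(\frac t\tau\Big)^{1/4}=q^{1/4}\tau^{-1/2},\qquad\Gamma=q^{-\tau}\exp\Big(\tau q^{1/8}-\frac{|x|^2}{8t}\Big),$$
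and
$$\mathcal R=\{t\ge\alpha,\ q\le\eta,\ |x|\le\sqrt\eta\},\qquad\mathcal R^*=\{t\ge\alpha,\ q<2\eta,\ |x|<2\sqrt\eta\}.$$
On $\mathcal R^*$ we have $q+|x|^2\le1$, and therefore
$$t\le\ell\le\kappa^2,\qquad \ell^2\le t/\tau,\qquad\ell(|x|+\sqrt t)\le2t. \tag{4.1}$$
Also $|\nabla\log\Gamma|\le\ell^{-1}$ and $|\partial_t\log\Gamma|\le\ell^{-2}$ there.

For $z=(t_z,x_z)\in\mathcal R$, write $\ell_z,\kappa_z,\Gamma_z$ for the values at $z$, and put
$$D_z^K=\{(t,x):t\ge\alpha,\ |t-t_z|<K^2\ell_z^2,\ |x-x_z|<K\ell_z\},\qquad D_z=D_z^1.$$
Fix $K$ and take $\tau$ large. Then $D_z^K\subset\mathcal R^*$. Since $\ell^2\le t/\tau$ and $\ell\le\sqrt q/\tau$, the functions $t$ and $\ell$ vary on $D_z^K$ by a factor $1+O(1/\tau)$. Consequently $\Gamma$ is comparable to $\Gamma_z$ on $D_z^K$, with constants depending only on $K$.

### 4.2. The change of variables

Let $\lambda=\lambda(t)=t^{0.55}$. Fix a nonnegative $\varphi\in C_c^\infty((0,1)\times B_1)$ with integral one, and put
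$$M_0(t,x)=\iint M(t,x-\lambda\xi)\varphi(\theta,\xi)\,d\theta\,d\xi,$$
$$M_1(t,x)=\iint M(t-\lambda^2\theta,x-\lambda\xi)\varphi(\theta,\xi)\,d\theta\,d\xi.$$
Set $Z=M_0-M_1$ and $\gamma(t)=M_1(t,0)$. Then
$$\begin{gathered}|\gamma|\le Ct^{0.49},\qquad|Z|\le C\lambda^{0.98},\qquad|\nabla Z|\le C\lambda^{0.97},\\ |\gamma'|\le C\lambda^{-1.02},\qquad|\partial_t^j\nabla M_1|\le C\lambda^{0.97-2j}\quad(j=1,2).\end{gathered} \tag{4.2}$$

The first line follows directly from (A1) and $M(0,\cdot)=0$. For the second line, differentiate the kernel $\lambda^{-n-2}\varphi((t-t')/\lambda^2,(x-x')/\lambda)$. Each $x$-derivative costs $C\lambda^{-1}$. Each $t$-derivative costs $C\lambda^{-2}$, because $\lambda^2\le t$. The oscillation of $M$ on the support of the kernel is $O(\lambda^{0.98})$, which gives the bound for $\gamma'$.

For the last bound, at a point $(t_*,x_*)$, decompose
$$M(t',x')=\big[M_{t_*,t'}(x')-M_{t_*,t'}(x_*)\big]+\big[M(t_*,x')-M(t_*,x_*)\big]+M(t',x_*).$$
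The first term is $O(\lambda^{1.97})$ on the support and contributes $O(\lambda^{0.97-2j})$. The second is independent of $t'$, so time derivatives act only through $\lambda(t)$. It contributes $O(t^{0.49-j}\lambda^{-0.01})$, which is $O(\lambda^{0.97-2j})$. The third is independent of $x'$ and contributes zero. This proves (4.2).

Now define
$$\Phi_t(x)=x-\gamma(t)-Z(t,x-\gamma(t)),\qquad w(t,x)=u(t,\Phi_t(x)).$$
For small $t$, the map $\Phi_t$ is a diffeomorphism of $\mathbb R^n$ with
$$|D\Phi_t-I|\le Ct^{1/2},\qquad|\Phi_t(x)-x|\le Ct^{0.49}.$$
Since $M=0$ for $t\le\alpha$, the map $\Phi_\alpha$ is the identity. Thus $w(\alpha)=u_0$.

Finally put
$$b(t,x)=(\partial_tM_1)(t,x-\gamma(t))-(\partial_tM_1)(t,0),$$
$$\tilde A(t,x)=\int_0^1A\big(t+\theta t\tau^{-1/2},x-\gamma(t)\big)d\theta,$$
$$P=\partial_t+\operatorname{div}(\tilde A\nabla\,\cdot\,)-b\cdot\nabla.$$
By (4.2),
$$|\nabla b|\le C\lambda^{-1.03},\qquad |b|\le C\lambda^{-1.03}|x-\gamma|,\qquad|\partial_tb|\le C\lambda^{-3.03}|x-\gamma|+C\lambda^{-2.05}.$$
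Consequently
$$|\nabla b|\le Ct^{-3/4},\qquad|b|+t|\partial_tb|\le Ct^{-3/4}(|x|+\sqrt t). \tag{4.3}$$

Averaging a $C^{1/3}$ function over an interval of length $\delta=t\tau^{-1/2}$ makes an error $O(\delta^{1/3})$ and produces a derivative $O(\delta^{-2/3})$. Also $t|\gamma'|\le Ct^{1/3}$. Hence $\tilde A$ is Lipschitz on $\mathcal R^*$, and
$$\begin{gathered}|\tilde A(t,x)-A(t,x-\gamma(t))|\le C\kappa,\qquad|\tilde A-I|\le C(|x|+t^{1/3}),\\ |\nabla\tilde A|\le C,\qquad t|\partial_t\tilde A|\le Cq^{1/3}.\end{gathered} \tag{4.4}$$

### 4.3. Local approximation

**Lemma 4.** *There is $K\ge1$ such that the following holds for large $\tau$. For every $z\in\mathcal R$ there is a function $h_z$ on $D_z$, smooth up to $t=\alpha$, with*
$$\|w-h_z\|_{\mathsf E(D_z)}^2+\ell_z^2\iint_{D_z}|Ph_z|^2\le C\kappa_z^2\mu_z,\qquad\|h_z\|^2_{\mathsf E(D_z)}\le C\mu_z,$$
*where*
$$\mu_z=\ell_z^{-2}\iint_{D_z^K}w^2+e^{-c/\ell_z^2}.$$

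**Proof.** Write $\ell=\ell_z$ and put
$$t_1=\max(\alpha,t_z-\ell^2),\qquad y_1=\Phi_{t_1}(x_z),\qquad b_*=b(t_1,x_z).$$
Apply (A2) at $(t_1,y_1)$ with $r=4\ell$, obtaining $\bar x,\bar A,v,h$. Define
$$\Theta_t(x)=\Phi_t(x)+M_{t_1,t}(\bar x),\qquad\Theta_t^0(x)=y_1+x-x_z+(t-t_1)b_*.$$
Then $w(t,x)=v(t,\Theta_t(x))$. We claim that
$$|\Theta_t(x)-\Theta^0_t(x)|\le C\ell^{3/2}\qquad\text{if }0\le t-t_1\le(4N\ell)^2,\ |x-x_z|\le\ell. \tag{4.5}$$

In this range $t$ is comparable to $t_z$, so $c\ell^2\le t\le C\ell$. Put $x_2=x_z-\gamma(t_1)$ and $m(t)=M_1(t,x_2)-M_1(t,0)$. Since $m'(t_1)=b_*$,
$$\begin{aligned}\Theta_t(x)-\Theta_t^0(x)={}&\big[Z(t,x_2)-Z(t,x-\gamma(t))\big]\\&+\big[m(t)-m(t_1)-(t-t_1)m'(t_1)\big]\\&+\big[M_{t_1,t}(\bar x)-M_0(t,x_2)+M_0(t_1,x_2)\big].\end{aligned}$$

By (4.2), the first bracket is bounded by
$$C\lambda^{0.97}(\ell+\ell^2\lambda^{-1.02})\le C(t^{1/2}\ell+t^{-1/4}\ell^2)\le C\ell^{3/2}.$$
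By (4.1) and (4.2), the second is bounded by
$$C\ell^4\lambda^{-3.03}|x_2|\le C\ell^4t^{-7/4}(|x_z|+\sqrt t)\le C\ell^3t^{-3/4}\le C\ell^{3/2}.$$
The third is an average over $\xi\in B_1$ of
$$\big[M_{t_1,t}(\bar x)-M_{t_1,t}(x_2-\lambda(t)\xi)\big]-\big[M(t_1,x_2-\lambda(t)\xi)-M(t_1,x_2-\lambda(t_1)\xi)\big].$$
We have $|\bar x-x_2|+\lambda\le C(\ell^{2/3}+\lambda^{0.98})\le C\ell^{0.539}$. So (A1) bounds the third bracket by
$$C\ell^{0.98+0.99\cdot0.539}+Ct^{0.49}(t^{-0.45}\ell^2)^{0.99}\le C\ell^{3/2}.$$
This proves (4.5).

By (4.1) and (4.3), $|(t-t_1)b_*|\le Ct^{1/4}\ell$. Hence, for large $\tau$, both $\Theta_t$ and $\Theta_t^0$ map $B_\ell(x_z)$ into $B_{2\ell}(y_1)$. Moreover $|D\Theta_t-I|\le C\ell^{1/2}$ on $\mathbb R^n$. Thus the preimage of $Q^+_{4N\ell}(t_1,y_1)$ under $(t,x)\mapsto(t,\Theta_t(x))$ lies in $D_z^K$, with $K$ depending only on $N$.

Property (A2) now gives
$$\|v-h\|^2_{\mathsf E(Q^+_{4\ell})}\le C\ell\mu_z,\qquad\ell^{-2}\iint_{Q_{4\ell}^+}h^2\le C\mu_z,$$
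where the cylinders are based at $(t_1,y_1)$. Interior estimates for the constant-coefficient equation hold up to its terminal time $t_1$. They yield
$$|\nabla^jh|^2\le C\ell^{-n-2j}\mu_z\quad\text{on }Q^+_{2\ell},\qquad j=0,1,2. \tag{4.6}$$

Set $h_z(t,x)=h(t,\Theta_t^0(x))$. The bound on $\|h_z\|_{\mathsf E(D_z)}$ follows from (4.6). Next write
$$w-h_z=(v-h)\circ\Theta+(h\circ\Theta-h\circ\Theta^0).$$
The first term has squared energy norm at most $C\ell\mu_z$, by a change of variables. The same bound holds for the second, by (4.5), (4.6) and $|D\Theta_t-I|\le C\ell^{1/2}$. Recall that $\ell\le\kappa_z^2$.

Finally,
$$Ph_z=(\tilde A-\bar A):\nabla^2h_z+(\operatorname{div}\tilde A+b_*-b)\cdot\nabla h_z.$$
On $D_z$ we have
$$|x-\gamma(t)-y_1|\le C(\ell+\ell^2\lambda^{-1.02}+\lambda^{0.98})\le C\ell^{1/2}.$$
Hence $|\tilde A-\bar A|\le C\kappa_z$, by (H1), (A2) and (4.4). By (4.1) and (4.3),
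$$\ell|b-b_*|\le C\ell^2t^{-3/4}\le C\ell^{1/2}\le C\kappa_z.$$
Together with (4.6), these bounds give $|Ph_z|^2\le C\kappa_z^2\ell^{-n-4}\mu_z$. Integrating over $D_z$ completes the proof. ∎

## 5. A Carleman estimate

Put
$$\mathcal I(U)=\iint\frac{q^{1/8}}{\tau}\,t\ell^{-4}\Gamma^2U^2\,dx\,dt,\qquad\mathcal B(U)=\int_{t=\alpha}t\big(|\nabla(\Gamma U)|^2+\ell^{-2}\Gamma^2U^2\big)dx.$$

**Lemma 5.** *Let $\eta$ be small and $\tau$ large. Let $U$ be smooth on $\{t\ge\alpha\}$ with compact support in $\mathcal R^*$; it need not vanish at $t=\alpha$. Then*
$$\mathcal I(U)+\mathcal B(U)\le C\iint t\Gamma^2|PU|^2+C\tau\int_{t=\alpha}\Gamma^2U^2. \tag{5.1}$$

**Proof.** *Conjugation.* Use the variables $s=\log q$ and $y=x/\sqrt t$. In this proof, gradients and norms refer to $y$. Put
$$v=t^{n/4}\Gamma U,\qquad E=\tilde A-I,\qquad\beta=\sqrt t\,b,\qquad\psi(s)=\tau(e^{s/8}-s).$$
Then $\Gamma=e^{\psi-|y|^2/8}$, with $-\tau\le\psi'\le0$ and $\psi''=\tau q^{1/8}/64$. In the new variables,
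$$tP=\partial_s+\operatorname{div}(\tilde A\nabla\,\cdot\,)-(\tfrac12y+\beta)\cdot\nabla.$$
Conjugation by $t^{n/4}\Gamma$ replaces $\nabla$ by $\nabla+y/4$ and $\partial_s$ by $\partial_s-\psi'-n/4$. Therefore
$$\mathcal Lv:=t^{1+n/4}\Gamma PU=\partial_sv-Sv+X\cdot\nabla v+d_0v,$$
where
$$S=-\operatorname{div}(\tilde A\nabla\,\cdot\,)+\Pi+\psi',\qquad\Pi=\tfrac1{16}(|y|^2-Ey\cdot y)+\tfrac14\beta\cdot y,$$
$$X=\tfrac12Ey-\beta,\qquad d_0=\tfrac14\operatorname{div}(Ey).$$

*Coefficient bounds.* Let $\Lambda=(\tau+|y|^2)^{1/2}=\sqrt t/\ell$. On $\mathcal R^*$ we have $\sqrt t\le\min(\kappa,\Lambda^{-1})$ and $q^{1/4}\le\kappa\Lambda$. For small $\eta$, (4.3) and (4.4) give
$$|E|\le\tfrac12,\qquad|E|+|\partial_sE|\le C\kappa\Lambda,\qquad|\nabla E|\le C\min(\kappa,\Lambda^{-1}),$$
$$|\beta|+|\partial_s\beta|\le Ct^{1/4}(1+|y|),\qquad|\nabla\beta|\le Ct^{1/4}.$$
It follows that
$$\begin{gathered}|X|\le C\kappa\Lambda^2,\qquad|\nabla X|+|d_0|\le C\kappa\Lambda,\\ |\Pi|+\Lambda|\nabla\Pi|\le C\Lambda^2,\qquad|\partial_s\Pi|\le C\kappa\Lambda^3.\end{gathered} \tag{5.2}$$
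For large $\tau$ we also have $\Pi\ge|y|^2/64-1$, and hence
$$\Pi+\psi'\ge\Lambda^2/64-3\tau. \tag{5.3}$$

*An elliptic estimate.* Put $J=\|\Lambda\nabla v\|^2+\|\Lambda^2v\|^2$. Integration by parts gives
$$\langle Sv,\Lambda^2v\rangle=\int\Lambda^2\tilde A\nabla v\cdot\nabla v+2v\,\tilde A\nabla v\cdot y+(\Pi+\psi')\Lambda^2v^2.$$
By (5.3) and Young's inequality, the right side is at least $cJ-C\tau\|v\|\,\|\Lambda^2v\|$. Thus
$$J\le C(\|Sv\|^2+\tau^2\|v\|^2). \tag{5.4}$$

*The main identity.* Since $S$ is symmetric,
$$\begin{aligned}-2\langle\mathcal Lv,Sv\rangle={}&-\frac d{ds}\langle Sv,v\rangle+2\|Sv\|^2+\psi''\|v\|^2\\&+\int\big(\partial_sE\,\nabla v\cdot\nabla v+\partial_s\Pi\,v^2\big)-2\langle X\cdot\nabla v+d_0v,Sv\rangle.\end{aligned} \tag{5.5}$$
Another integration by parts, using only first derivatives of the coefficients, gives
$$\begin{aligned}2\langle X\cdot\nabla v,Sv\rangle=\int\Big[&2\tilde A^{ij}\partial_iX^k\,\partial_kv\,\partial_jv-\partial_k(X^k\tilde A^{ij})\,\partial_iv\,\partial_jv\\&-\operatorname{div}\big((\Pi+\psi')X\big)v^2\Big].\end{aligned}$$
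Also $2|\langle d_0v,Sv\rangle|\le\frac12\|Sv\|^2+C\kappa^2\|\Lambda v\|^2$. By (5.2) and the bounds on $E$, the second line of (5.5) is therefore bounded in absolute value by
$$\tfrac12\|Sv\|^2+C\kappa\int(\Lambda|\nabla v|^2+\Lambda^3v^2)\le\tfrac12\|Sv\|^2+C\frac{q^{1/4}}\tau J.$$

The left side of (5.5) is at most $\|\mathcal Lv\|^2+\|Sv\|^2$. Using (5.4), we obtain
$$\begin{aligned}\|\mathcal Lv\|^2+\frac d{ds}\langle Sv,v\rangle&\ge\tfrac12\|Sv\|^2+\frac{\tau q^{1/8}}{64}\|v\|^2-C\frac{q^{1/4}}\tau J\\&\ge(c-Cq^{1/8})\frac{q^{1/8}}\tau J.\end{aligned}$$
Choose $\eta$ so small that $C(2\eta)^{1/8}\le c/2$, and integrate in $s$. This gives
$$\langle Sv,v\rangle\big|_{t=\alpha}+\frac c2\int\frac{q^{1/8}}\tau J\,ds\le\int\|\mathcal Lv\|^2ds.$$
By (5.3),
$$\langle Sv,v\rangle\ge\tfrac12\|\nabla v\|^2+\tfrac1{64}\|\Lambda v\|^2-3\tau\|v\|^2.$$
Returning to $(t,x)$, with $ds=dt/t$ and $\Lambda^2=t\ell^{-2}$, yields (5.1). ∎

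## 6. Proof of Proposition 3

Put $\rho=\sqrt\eta/8$ and assume that $u_0\not\equiv0$ in $B_\rho$. Since $\eta$ will not depend on $(t_0,x_0)$, it suffices to prove the conclusions under this assumption.

**Step 1: gluing.** Choose a maximal set $\mathcal Z\subset\mathcal R$ for which the sets $D_z^{1/8}$, $z\in\mathcal Z$, are disjoint. It is finite because $\ell\ge\alpha$. By maximality and the slow variation of $\ell$, the sets $D_z^{1/2}$ cover $\mathcal R$. By a volume comparison, the sets $D_z^K$ have overlap at most $C$.

The usual construction gives smooth functions $0\le\chi_z\le1$ on $\{t\ge\alpha\}$, compactly supported in $D_z$, such that $\sum_z\chi_z=1$ near $\mathcal R$ and
$$\ell_z|\nabla\chi_z|+\ell_z^2\big(|\nabla^2\chi_z|+|\partial_t\chi_z|\big)\le C.$$
By (4.1), (4.3) and (4.4), also $|P\chi_z|\le C\ell_z^{-2}$. Put
$$U=\sum_{z\in\mathcal Z}\chi_zh_z,\qquad\hat w=w\mathbf 1_{\mathcal R}.$$
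The function $U$ is admissible in Lemma 5. In $\mathcal R$ we have $U-w=\sum_z\chi_z(h_z-w)$, and
$$PU=\sum_z\big[\chi_zPh_z+(P\chi_z)(h_z-w)+2\tilde A\nabla\chi_z\cdot\nabla(h_z-w)\big],$$
because $\sum_z P\chi_z=0$ and $\sum_z\nabla\chi_z=0$ there. Outside $\mathcal R$ the same formulas hold with $w$ replaced by zero. No time derivative of $w$ occurs.

Define the total error
$$\mathcal E=\iint t\Gamma^2\big(|PU|^2+\ell^{-4}|U-\hat w|^2\big)+\int_{t=\alpha}t\ell^{-2}\Gamma^2|U-\hat w|^2.$$
Call $z$ *interior* if $D_z^K\subset\mathcal R$. Lemma 4 and bounded overlap give
$$\mathcal E\le C\sum_{z\text{ interior}}\kappa_z^2\,t_z\ell_z^{-2}\Gamma_z^2\mu_z+C\sum_{z\text{ not interior}}t_z\ell_z^{-2}\Gamma_z^2\mu_z. \tag{6.1}$$

**Step 2: estimating the error.** There are three contributions to (6.1).

*The terms $e^{-c/\ell_z^2}$ in $\mu_z$.* On $\mathcal R^*$,
$$\log\Gamma\le\tau\big(1+\log(1/q)\big)\le2\tau/\sqrt q\le2/\ell.$$
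Since $|D_z|$ is comparable to $\ell_z^{n+2}$, these terms contribute at most
$$C\iint_{\mathcal R^*}\ell^{-n-4}e^{4/\ell-c/\ell^2}\le C.$$

*The integrals of $w^2$ for interior $z$.* On $\mathcal R$ we have $\kappa^2=q^{1/2}/\tau\le\eta^{3/8}q^{1/8}/\tau$. So these terms contribute at most $C\eta^{3/8}\mathcal I(\hat w)$.

*The integrals of $w^2$ for the other $z$.* Here $D_z^K$ contains a point at which $q\ge\eta$ or $|x|^2\ge\eta$. In the first case, $\Gamma\le(e/\eta)^\tau$ at that point. In the second case, $\Gamma\le k(q)^\tau$, where
$$k(q)=\frac eq\,e^{-\eta/(8q)}\le\frac8\eta,\qquad q^{-3}k(q)\le C_\eta.$$
Since $t\ell^{-4}\le\tau^3q^{-3}$, in both cases
$$t_z\ell_z^{-4}\Gamma_z^2\le C_\eta\tau^3(8/\eta)^{2\tau}.$$
Moreover, $\iint_{\mathcal R^*}w^2$ is bounded independently of $\tau$ and $\alpha$.

Adding the three contributions, we obtain
$$\mathcal E\le C\eta^{3/8}\mathcal I(\hat w)+C_1\tau^3(8/\eta)^{2\tau}, \tag{6.2}$$
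where $C_1$ may depend on $u$ and $\eta$, but not on $\tau$ or $\alpha$.

**Step 3: choosing $\tau$.** For large $\tau$ and $\alpha\le t\le\eta/\tau$, we have $\Phi_t(B_{2\rho})\supset B_\rho$. The $L^2$ continuity of $u$ then gives, for large $\tau$,
$$\int_{B_{2\rho}}w(t)^2\ge\tfrac14\int_{B_\rho}u_0^2>0.$$
Let $\alpha\le\rho^2/\tau$. The set $\{\rho^2\le q\le2\rho^2,\ |x|\le2\rho\}$ lies in $\mathcal R$. On it, $\tau^{-1}t\ell^{-4}\ge1/t$ and
$$\Gamma\ge(2\rho^2)^{-\tau}e^{-\tau/2}\ge(4\rho^2)^{-\tau}=(16/\eta)^\tau.$$
Hence $\mathcal I(\hat w)\ge c_1(16/\eta)^{2\tau}$, with $c_1>0$ independent of $\tau$ and $\alpha$.

We can therefore fix $\tau$ so large that (6.2) becomes
$$\mathcal E\le C\eta^{3/8}\mathcal I(\hat w)\qquad\text{for every }0<\alpha\le\rho^2/\tau. \tag{6.3}$$

**Step 4: absorption.** Apply Lemma 5 to $U$. Since $\tau\le t\ell^{-2}$ and $q^{1/8}/\tau\le1$, the definition of $\mathcal E$ gives
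$$\mathcal I(\hat w)+\mathcal B(U)\le C\mathcal E+C\tau\int_{t=\alpha}\Gamma^2\hat w^2.$$
The quantity $\mathcal I(\hat w)$ is finite because $\alpha>0$. The constants here and in (6.3) are independent of $\eta$. So, if $\eta$ was chosen small enough in terms of $n,L,N,B$, then
$$\mathcal I(\hat w)+\mathcal B(U)\le C\tau\int_{t=\alpha}\Gamma^2\hat w^2,\qquad\mathcal E\le\frac\tau{16}\int_{t=\alpha}\Gamma^2\hat w^2. \tag{6.4}$$

Recall that $\hat w(\alpha)=u_0\mathbf 1_{B_{\sqrt\eta}}$. Define
$$\phi_\alpha(y)=c_\alpha e^{-|y|^2/8}\hat w(\alpha,\sqrt\alpha\,y),\qquad v_\alpha(y)=c_\alpha e^{-|y|^2/8}U(\alpha,\sqrt\alpha\,y),$$
with $c_\alpha>0$ chosen so that $\|\phi_\alpha\|=1$. Then (6.4) implies
$$\int|\nabla v_\alpha|^2+(\tau+|y|^2)v_\alpha^2\le C\tau,\qquad\int(\tau+|y|^2)|\phi_\alpha-v_\alpha|^2\le\frac\tau{16}. \tag{6.5}$$
These bounds hold with $\tau$ fixed, for all small $\alpha$.

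**Step 5: doubling.** By (6.5), there is $C_2\ge1$ such that $\int|y|^2\phi_\alpha^2\le C_2^2$ for all small $\alpha$. Put
$$\mathcal H(\alpha)=\int_{B_{\sqrt\eta}}u_0^2\,e^{-|x|^2/(4\alpha)}dx>0.$$
Differentiation and Chebyshev's inequality give, respectively,
$$\frac{\alpha\mathcal H'(\alpha)}{\mathcal H(\alpha)}=\frac14\int|y|^2\phi_\alpha^2\le\frac{C_2^2}4,\qquad\mathcal H(\alpha)\le2\int_{B_{2C_2\sqrt\alpha}}u_0^2.$$
The second inequality shows that $\int_{B_r}u_0^2>0$ for all small $r$. Together they yield, for small $r$,
$$\int_{B_{2r}}u_0^2\le e\,\mathcal H(r^2)\le C_3\,\mathcal H\Big(\frac{r^2}{4C_2^2}\Big)\le2C_3\int_{B_r}u_0^2.$$
This is (1.3).

**Step 6: the zero set.** Suppose that $0$ is a density point of $\{u_0=0\}$. Then for each $R>0$,
$$|\{\phi_\alpha\ne0\}\cap B_R|\to0\qquad(\alpha\to0).$$
Since $\|\phi_\alpha\|=1$, it follows that $\phi_\alpha\rightharpoonup0$ weakly in $L^2(\mathbb R^n)$.

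By the first bound in (6.5) and Rellich's theorem, the family $(v_\alpha)$ is precompact in $L^2(\mathbb R^n)$. Hence $\langle\phi_\alpha,v_\alpha\rangle\to0$. But the second bound gives $\|\phi_\alpha-v_\alpha\|\le\frac14$, so $\langle\phi_\alpha,v_\alpha\rangle\ge\frac34$. This contradiction completes the proof of Proposition 3, and with it the proof of Theorem 1. ∎
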